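# A short proof of local exact controllability for the nonlinear Schrödinger equation on tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosier and Zhang proved that the Schrödinger equation on $\mathbb T^n$ with a monomial nonlinearity is locally exactly controllable in $H^s$, from any open set and in any time, for all $s$ above an explicit threshold. We give a short, self-contained proof. The control is built from a bound on a single Fourier coefficient, which we prove by recentring at the largest coefficient and passing to a limit. The nonlinearity is estimated by Hölder's inequality with a weight. No observability theorem, Strichartz estimate or multilinear estimate is assumed.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $n\ge2$. Consider
$$
iu_t+\Delta u+N(u)=i\,a(x)h(x,t)\quad\text{on }\mathbb T^n\times(0,T),\qquad N(u)=\lambda u^{\alpha_1}\bar u^{\alpha_2}, \tag{1}
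$$
where $\lambda\in\mathbb C$, the exponents $\alpha_1,\alpha_2\ge0$ are integers, and $\alpha:=\alpha_1+\alpha_2-1\ge1$.

**Theorem.** *Let $a\in C^\infty(\mathbb T^n)$, $a\not\equiv0$, let $T>0$, and let*
$$
s>s_*:=\frac n2-\frac{2}{\max(\alpha,2)}.
$$
*There is $\delta>0$ with the following property. If $\|\phi\|_{H^s}\le\delta$ and $\|\psi\|_{H^s}\le\delta$, then there exist*
$$
h\in C([0,T];H^s),\qquad u\in C([0,T];H^s)\cap L^{\alpha+1}(\mathbb T^n\times(0,T))
$$
*such that (1) holds in the sense of distributions, $u(0)=\phi$ and $u(T)=\psi$.*

This contains the main theorem of Rosier and Zhang [RZ, Theorem 3.1], which provides $h\in L^2(0,T;H^s)$ for $s>s_{\alpha,n}$. Their threshold equals $s_*$ when $\alpha\ne2$. For $\alpha=2$ it is $\frac n2-\frac34-\frac1{4(n-1)}$, which equals $s_*$ for $n=2$ and exceeds it for $n\ge3$. Their corollaries for Dirichlet and Neumann conditions are recovered in Section 6. We do not discuss their separate results on boundary control and stabilization.

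### Previous proofs

The proof in [RZ] is a fixed point argument resting on three ingredients.

1. **Observability in $L^2$ from any open set.** This is quoted from Jaffard [J] and Komornik [Ko, KL], whose proofs use Kahane's theory of lacunary series [Ka]. Later proofs in all dimensions use two-microlocal semiclassical measures (Anantharaman and Macià [AM]), or a cluster decomposition of the lattice points on the paraboloid (Burq and Zhu [BZ], Le Balc'h and Yu [LY]). Both routes proceed by induction on dimension. These later works also prove more, treating potentials, rough sets or explicit constants.

2. **Passage from $L^2$ to $H^s$.** This uses pseudodifferential commutators, two compactness arguments, Holmgren's theorem and duality [RZ, §2.1].

3. **A multilinear estimate.** Following Bourgain [Bo], the proof in [RZ, §5.1] quotes mixed-norm Strichartz estimates, orders the dyadic frequencies, cuts the highest into cubes, and optimizes exponents in three cases. For $|u|^{2k}u$, Kishimoto [Ki, §3] proves a related estimate in the full subcritical range directly from divisor counting. His proof also uses ordered frequencies, almost orthogonality and a case analysis.

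### What is new

The contribution is the proof. The better cubic threshold is a by-product, and is what the known well-posedness theory (see [Ki]) would suggest.

Section 3 replaces ingredients 1 and 2, including the proof of the observability theorem. We normalize the *largest Fourier coefficient* instead of the $L^2$ norm. After recentring in frequency, a weak limit is then automatically nonzero, and its spectrum still lies on a paraboloid. So there are no clusters, no induction on dimension and no separate treatment of low frequencies. One convolution then gives a control operator bounded on every $H^s$, $s\ge0$.

Section 4 replaces ingredient 3. We estimate each of $\alpha$ factors separately in a weighted space $L^q(|U|^2\,dx\,dt)$, and the remaining factor and the dual function serve as weights. Frequencies of different factors are never compared, and all $n$ and $\alpha$ are treated together.

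Several ideas are borrowed. Weak limits of translates come from Beurling's work on sampling and interpolation [Be]. Smoothing a biorthogonal family by convolution goes back to Kahane [Ka]. Holomorphic extension in time is a standard route to uniqueness, used also in [BZ]. Lemma 4 and its proof are classical [Bo, Ja]. Basing the nonlinear theory on one bilinear estimate is in the spirit of [BGT, KK]. The final fixed point scheme is that of [RZ].

Besides textbook analysis, we use one arithmetic fact [HW, Theorems 278 and 315]: for every $\varepsilon>0$ and all integers $R\ge1$,
$$
\#\{(y_1,y_2)\in\mathbb Z^2:\ y_1^2+y_2^2=R\}\le C_\varepsilon R^\varepsilon. \tag{2}
$$

## 2. Notation

Free waves are $2\pi$-periodic in time, so we work on $\mathbb T^{n+1}=\mathbb T^n_x\times\mathbb T_t$. Tori carry normalized Haar measure, while integrals over time intervals use Lebesgue measure. The *spectrum* of a distribution is the support of its Fourier coefficients. "Polynomial" means trigonometric polynomial, and $\langle y\rangle=(1+|y|^2)^{1/2}$.

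For $\xi=(k,\tau)\in\mathbb Z^{n+1}$ put $e_\xi=e^{i(k\cdot x+\tau t)}$. Let $\xi_k=(k,-|k|^2)$. The free wave with initial value $f$ is
$$
Wf=\sum_k\hat f(k)\,e_{\xi_k},\qquad (Wf)(t)=W(t)f=e^{it\Delta}f.
$$
Every distribution $u$ on $\mathbb T^{n+1}$ is a sum of modulated free waves:
$$
u=\sum_{j\in\mathbb Z}e^{ijt}\,W\pi_ju,\qquad \widehat{\pi_ju}(k)=\hat u(k,j-|k|^2).
$$
The Bourgain space $X^{s,b}$ is defined by the norm
$$
\|u\|_{s,b}^2=\sum_j\langle j\rangle^{2b}\|\pi_ju\|_{H^s}^2 .
$$
Polynomials are dense in it, and $X^{s,0}=L^2(\mathbb T;H^s)$. For $b>\frac12$, Cauchy–Schwarz gives
$$
\sup_t\|u(t)\|_{H^s}\le\sum_j\|\pi_ju\|_{H^s}\lesssim\|u\|_{s,b}, \tag{3}
$$
and so $X^{s,b}\subset C(\mathbb T;H^s)$.

## 3. The control operator

**Lemma 1.** *If $|c_k|\le1$ for all $k$ and the distribution $F=\sum_kc_ke_{\xi_k}$ vanishes on a nonempty open subset of $\mathbb T^{n+1}$, then $F=0$.*

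*Proof.* Suppose $F$ vanishes on $\omega\times J$, with $\omega$ a ball and $J$ an interval. Put $P_r(x)=\sum_{|k|^2=r}c_ke^{ik\cdot x}$ and take $\chi\in C_c^\infty(\omega)$. Since $\hat\chi$ is summable, the series
$$
H(\zeta)=\sum_{r\ge0}\zeta^r\int_{\mathbb T^n}\chi P_r
$$
converges absolutely and uniformly for $|\zeta|\le1$. Testing $F$ against $\chi(x)\eta(t)$, with $\eta\in C_c^\infty(J)$, shows that $H(e^{-it})=0$ for $t\in J$. By Schwarz reflection and the identity theorem, $H\equiv0$. As $\chi$ was arbitrary, each polynomial $P_r$ vanishes on $\omega$, hence identically. ∎

**Lemma 2.** *For every closed ball $K\subset\mathbb T^{n+1}$ of positive radius there is $C$ such that all polynomials $f$ on $\mathbb T^n$ satisfy*
$$
\max_k|\hat f(k)|\le C\sup_K|Wf|.
$$

*Proof.* Otherwise there are polynomials $f_\nu$ and points $p_\nu\in\mathbb Z^n$ with
$$
\max_k|\hat f_\nu(k)|=\hat f_\nu(p_\nu)=1,\qquad \sup_K|Wf_\nu|\to0 .
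$$
Put $g_\nu=e_{-\xi_{p_\nu}}Wf_\nu$. Then $|\hat g_\nu|\le1=\hat g_\nu(0)$. The spectrum of $g_\nu$ consists of points $(m,\tau)=\xi_{p_\nu+m}-\xi_{p_\nu}$, that is, of points satisfying
$$
\tau=-|m|^2-2p_\nu\cdot m. \tag{4}
$$
Pass to a subsequence along which every Fourier coefficient of $g_\nu$ converges. Then $g_\nu$ converges in distributions to some $g$ with $|\hat g|\le1=\hat g(0)$, and $g$ vanishes in the interior of $K$.

Each point $(m,\tau)$ in the spectrum of $g$ satisfies (4) for all large $\nu$, so $p_\nu\cdot m$ is eventually constant. Let $E\subset\mathbb R^n$ be the span of these vectors $m$, and choose a basis of $E$ among them. The basis is finite, so there is $\nu_0$ such that $p_\nu\cdot m$ is independent of $\nu\ge\nu_0$ for each basis vector $m$, and hence for every $m\in E$.

It follows that the whole spectrum of $g$ satisfies (4) with the single vector $p=p_{\nu_0}$. Thus $e_{\xi_p}g$ satisfies the hypotheses of Lemma 1, and $g=0$. This contradicts $\hat g(0)=1$. ∎

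**Proposition 3.** *Let $O\subset\mathbb T^{n+1}$ be open and nonempty. There is a linear operator $B$, bounded from $H^s$ to $C(\mathbb T;H^s)$ for every $s\ge0$, such that*
$$
\operatorname{supp}Bf\subset O,\qquad \pi_0Bf=f .
$$

*Proof.* Choose closed balls $K,K'$ of positive radius with $K+K'\subset O$. Choose a smooth $\rho$ supported in $K'$ with $\hat\rho(0)=1$.

By Lemma 2, the map $Wf|_K\mapsto\hat f(k)$, for polynomials $f$, is a well-defined functional of norm at most $C$ on a subspace of $C(K)$. By the Hahn–Banach and Riesz theorems, it is integration against a measure $\overline{\mu_k}$ on $K$ of total variation at most $C$. Writing $\hat\mu_k(\xi)=\int e_{-\xi}\,d\mu_k$, we obtain
$$
|\hat\mu_k|\le C,\qquad \hat\mu_k(\xi_l)=\delta_{kl}.
$$

For a polynomial $f$ define
$$
Bf=\sum_k\hat f(k)\;\mu_k*(\rho\,e_{\xi_k}).
$$
The $k$-th convolution is supported in $K+K'$. Its Fourier coefficient at $\xi$ is $\hat\mu_k(\xi)\hat\rho(\xi-\xi_k)$, which equals $\delta_{kl}$ at $\xi=\xi_l$. Hence $\operatorname{supp}Bf\subset K+K'$ and $\pi_0Bf=f$.

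Expanding $\rho$ in its Fourier series gives
$$
Bf=\sum_{\xi\in\mathbb Z^{n+1}}\hat\rho(\xi)\,e_\xi\,Wf_\xi,\qquad\text{where }\ \hat f_\xi(k)=\hat\mu_k(\xi_k+\xi)\,\hat f(k).
$$
Here $\|f_\xi\|_{H^s}\le C\|f\|_{H^s}$, and multiplication by $e_\xi(\cdot,t)$ has norm $\lesssim\langle\xi\rangle^s$ on $H^s$. Therefore
$$
\sup_t\|Bf(t)\|_{H^s}\lesssim\sum_\xi|\hat\rho(\xi)|\langle\xi\rangle^s\,\|f\|_{H^s}\lesssim\|f\|_{H^s}.
$$
Extend $B$ by density. Both properties pass to the limit. ∎

Although we do not need it, the Jaffard–Komornik observability inequality follows at once:
$$
\|f\|_{L^2}^2=\int Bf\,\overline{Wf}\lesssim\|f\|_{L^2}\|Wf\|_{L^2(O)}.
$$

## 4. The nonlinear estimate

Until the last step of this section, all the functions $f,g,u,v,w,U$ are polynomials. Integrals are over $\mathbb T^{n+1}$.

**Lemma 4.** *Let $\varepsilon>0$ and $M\ge1$. If $g$ has spectrum in $\{|k|\le M\}$, then for every $f$,*
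$$
\int|Wf|^2|Wg|^2\lesssim_\varepsilon M^{n-2+\varepsilon}\|f\|_{L^2}^2\|g\|_{L^2}^2 .
$$

*Proof.* The Fourier coefficient of $Wf\cdot Wg$ at $(p,-r)$ is the sum of $\hat f(p-k)\hat g(k)$ over
$$
S=\{k\in\mathbb Z^n:\ |k|\le M,\ |2k-p|^2=2r-|p|^2\}.
$$
By Cauchy–Schwarz and Parseval, it suffices to show $\#S\lesssim M^{n-2+\varepsilon}$ uniformly in $p$ and $r$.

Fix $k_3,\dots,k_n$, in one of $O(M^{n-2})$ ways. Then $(k_1,k_2)$ lies on a circle
$$
(2k_1-p_1)^2+(2k_2-p_2)^2=R,\qquad R\in\mathbb Z.
$$
Suppose there are at least three such points. Three of them form a nondegenerate lattice triangle, with sides at most $2M$ and area at least $\frac12$. Its circumradius $\sqrt R/2$ is the product of the sides divided by four times the area, so $1\le R\le64M^6$. By (2), there are $O(M^\varepsilon)$ points. ∎

**Lemma 5.** *Let $q\ge2$, $s>\frac n2-\frac2q$ and $b>\frac12$. If $L\ge1$ and $\pi_jU=0$ for $|j|>L$, then for every $v$,*
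$$
\int|v|^q|U|^2\lesssim L\,\|v\|_{s,b}^q\,\|U\|_{L^2}^2 .
$$

*Proof.* Choose $\varepsilon>0$ so that $\sigma:=\frac n2-\frac{2-\varepsilon}q<s$. If $g$ has spectrum in $\{|k|\le M\}$, then Cauchy–Schwarz gives the pointwise bounds
$$
|Wg|\lesssim M^{n/2}\|g\|_{L^2},\qquad |U|^2\le(2L+1)\sum_j|W\pi_jU|^2 .
$$
Apply the first to $|Wg|^{q-2}$, insert the second, and use Lemma 4. Since $(q-2)\frac n2+n-2+\varepsilon=q\sigma$, we get
$$
\int|Wg|^q|U|^2\lesssim L\,M^{q\sigma}\|g\|_{L^2}^q\|U\|_{L^2}^2 .
$$

Now write $v=\sum_{j,M}e^{ijt}Wg_{j,M}$, where $M=2,4,8,\dots$ and $g_{j,M}$ is the part of $\pi_jv$ with $M/2\le\langle k\rangle<M$. The triangle inequality in $L^q(|U|^2\,dx\,dt)$ gives
$$
\Big(\int|v|^q|U|^2\Big)^{1/q}\lesssim\big(L\|U\|_{L^2}^2\big)^{1/q}\sum_MM^{\sigma-s}\sum_j\|\pi_jv\|_{H^s}.
$$
The sum over $M$ converges, and (3) bounds the sum over $j$. ∎

**Proposition 6.** *Let $s>s_*$. There is $b\in(\frac12,1)$ such that $X^{s,b}\subset L^{\alpha+1}(\mathbb T^{n+1})$ and*
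$$
\|\tilde u_0\tilde u_1\cdots\tilde u_\alpha\|_{s,b-1}\lesssim\prod_{i=0}^\alpha\|u_i\|_{s,b} \tag{5}
$$
*for all $u_i\in X^{s,b}$, where each $\tilde u_i$ is $u_i$ or $\bar u_i$.*

*Proof.* Choose $q>\max(\alpha,2)$ with $s>\frac n2-\frac2q$. Then choose $b$ with
$$
\frac12<b<1-\frac\alpha{2q}.
$$
Note that $s>0$ and $1-b<b$.

*Step 1: an estimate with absolute values.* Let $V=|v_1\cdots v_\alpha|$, where $\|v_i\|_{s,b}=1$. For $U$ as in Lemma 5, Hölder's inequality with weight $|U|^2$ gives
$$
\int V|U|^2\le\Big(\int|U|^2\Big)^{1-\alpha/q}\prod_{i=1}^\alpha\Big(\int|v_i|^q|U|^2\Big)^{1/q}\lesssim L^{\alpha/q}\|U\|_{L^2}^2 .
$$
Split an arbitrary $w$ into pieces $w_L$, for $L=2,4,8,\dots$, where $w_L$ collects the terms $e^{ijt}W\pi_jw$ with $L/2\le\langle j\rangle<L$. Then
$$
\|V^{1/2}w\|_{L^2}\lesssim\sum_LL^{\frac\alpha{2q}}\|w_L\|_{L^2}\lesssim\sum_LL^{\frac\alpha{2q}+b-1}\|w\|_{0,1-b}\lesssim\|w\|_{0,1-b}.
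$$
By Cauchy–Schwarz and homogeneity, for all $v_i$, $u$ and $w$,
$$
\int|v_1\cdots v_\alpha|\,|u|\,|w|\lesssim\|u\|_{0,1-b}\,\|w\|_{0,1-b}\prod_{i=1}^\alpha\|v_i\|_{s,b}. \tag{6}
$$

*Step 2: derivatives.* In (5) we may replace the Fourier coefficients of each $u_i$ by their absolute values. This leaves the right side unchanged and does not decrease the left side. Each $\tilde u_i$ then also has nonnegative coefficients.

Let $D$ be the Fourier multiplier $\langle k\rangle^s$, which commutes with complex conjugation. Since $\langle k_0+\dots+k_\alpha\rangle^s\lesssim\sum_i\langle k_i\rangle^s$, we have
$$
\|\tilde u_0\cdots\tilde u_\alpha\|_{s,b-1}\lesssim\sum_{i=0}^\alpha\Big\|(D\tilde u_i)\prod_{l\ne i}\tilde u_l\Big\|_{0,b-1}.
$$
The norms $\|\cdot\|_{0,b-1}$ and $\|\cdot\|_{0,1-b}$ are dual. So (6), with $u=Du_i$, bounds the $i$-th term by a constant times $\|u_i\|_{s,1-b}\prod_{l\ne i}\|u_l\|_{s,b}$. This proves (5) for polynomials.

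*Step 3: density.* Taking $v_1=\dots=v_\alpha=u$ and $w=1$ in (6) gives $\|u\|_{L^{\alpha+1}}\lesssim\|u\|_{s,b}$. This proves the embedding. If polynomials converge to each $u_i$ in $X^{s,b}$, the corresponding products therefore converge in $L^1$ to the pointwise product. They are also Cauchy in $X^{s,b-1}$, so (5) passes to the limit. ∎

## 5. Proof of the Theorem

Assume first that $T<2\pi$, and regard $[0,T]$ as an arc of $\mathbb T$. Take $b$ from Proposition 6. Choose an open ball $\omega$ with $\bar\omega\subset\{a\ne0\}$, and $a_1\in C^\infty(\mathbb T^n)$ with $aa_1=1$ on $\omega$. Let $B$ be given by Proposition 3 for $O=\omega\times(0,T)$.

**The Duhamel operator.** Choose $\theta\in C^\infty(\mathbb T)$ with $\theta(t)=t$ on $[0,T]$, and set
$$
\mathcal IF=\theta(t)\,W\pi_0F+\sum_{j\ne0}\frac{e^{ijt}-1}{ij}\,W\pi_jF .
$$
Then
$$
\|\mathcal IF\|_{s,b}\lesssim\|\pi_0F\|_{H^s}+\|F\|_{s,b-1}+\sum_{j\ne0}\frac{\|\pi_jF\|_{H^s}}{|j|}\lesssim\|F\|_{s,b-1}, \tag{7}
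$$
by Cauchy–Schwarz and $\sum_j\langle j\rangle^{-2b}<\infty$. Term by term, we see that
$$
\mathcal IF(0)=0,\qquad(\partial_t-i\Delta)\mathcal IF=F\quad\text{on }\mathbb T^n\times(0,T).
$$

For $F\in L^2(\mathbb T;H^s)$ we also have
$$
\mathcal IF(T)=\int_0^TW(T-t)F(t)\,dt,\qquad 2\pi\,\pi_0F=\int_0^{2\pi}W(-t)F(t)\,dt.
$$
Both identities hold for $F=e^{ijt}Wf$, and extend by linearity and continuity. Since $Bf$ vanishes for $t\notin(0,T)$, they give
$$
\mathcal IBf(T)=2\pi\,W(T)f. \tag{8}
$$

**The fixed point.** For $u\in X^{s,b}$ define
$$
\Phi(u)=W\phi+i\,\mathcal IN(u),\qquad f(u)=\frac1{2\pi}W(-T)\big(\psi-\Phi(u)(T)\big),
$$
$$
\Gamma(u)=\Phi(u)+\mathcal IBf(u).
$$
For every $u$ we have $\Gamma(u)(0)=\phi$ and, by (8), $\Gamma(u)(T)=\psi$. Since $b<1$, the operator $B$ is bounded from $H^s$ to $X^{s,b-1}$. Hence (3), (5) and (7) give a constant $C$, independent of $\phi,\psi,\delta$, such that
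$$
\|\Gamma(0)\|_{s,b}\le C\delta,\qquad
\|\Gamma(u)-\Gamma(v)\|_{s,b}\le C\big(\|u\|_{s,b}+\|v\|_{s,b}\big)^\alpha\|u-v\|_{s,b}.
$$
Choose $\delta$ with $C(4C\delta)^\alpha\le\frac12$. Then $\Gamma$ maps the closed ball $\{\|u\|_{s,b}\le2C\delta\}$ into itself and is a contraction there.

Its fixed point $u$ lies in $C(\mathbb T;H^s)\cap L^{\alpha+1}$, has the required values at $0$ and $T$, and satisfies
$$
u_t-i\Delta u=iN(u)+Bf(u)\quad\text{on }\mathbb T^n\times(0,T).
$$
Put $h=a_1Bf(u)\in C([0,T];H^s)$. Then $ah=Bf(u)$, and multiplying the equation by $i$ gives (1).

**Large times.** If $T\ge2\pi$, use the case $T=1$ to steer $\phi$ to $0$ on $[0,1]$, and $0$ to $\psi$ on $[T-1,T]$. Set $u=h=0$ in between. The controls vanish near the junctions and $u$ is continuous across them, so the resulting pair has the stated regularity and solves (1). ∎

On each time interval used, $W(-t)u(t)$ belongs to $H^b_tH^s_x$ with $b>\frac12$. So the solution is constructed in the same kind of Bourgain space as in [RZ].

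## 6. Dirichlet and Neumann conditions

Let $\Omega=(0,\pi)^n$. As in [RZ], the space $H^s_D(\Omega)$ consists of the restrictions to $\Omega$ of functions in $H^s(\mathbb T^n)$ that are odd in each variable. The space $H^s_N(\Omega)$ is defined likewise with even functions. The homogeneous boundary conditions are understood through these extensions.

**Corollary** ([RZ, Corollaries 3.7 and 3.8]). *Let $a\in C^\infty(\bar\Omega)$, $a\not\equiv0$. The Theorem holds on $\Omega$ with Neumann conditions, in $H^s_N(\Omega)$. If $\alpha$ is even, it also holds with Dirichlet conditions, in $H^s_D(\Omega)$.*

*Proof.* Let $\Pi$ be the projection onto even, respectively odd, functions, given by the signed average over the $2^n$ coordinate reflections. It commutes with $W$, $\pi_j$ and $\mathcal I$, and $N$ preserves its range.

Repeat Section 5 in this range, choosing $\bar\omega\subset\Omega\cap\{a\ne0\}$ and replacing $B$ by $\Pi B$. Identity (8) still holds when $f=\Pi f$. On $\Omega$ we have $\Pi Bf=2^{-n}Bf$, so the restriction of $h=\Pi(a_1Bf(u))$ to $\Omega$ is the required control. ∎
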